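\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathsf e}
\newcommand{\EE}{\mathsf E}
\newcommand{\TT}{\mathsf T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fluid-induced blow-up for the 3D SCNS system]{Fluid-induced blow-up and the sharp integrability threshold for the three-dimensional stochastic chemotaxis-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Without a fluid, the chemotaxis system with oxygen consumption is now known to have global classical solutions for large data. We prove that a three-dimensional flow of finite energy can make the cell density blow up, and we determine exactly in which Lebesgue norms. Let $\kappa$ be the product of the chemotactic sensitivity and the maximal oxygen level. Put $p_*=4\pi^2/\kappa^2$ if $\kappa\le\pi\sqrt{2/3}$, and $p_*=\max\{1,\pi^2/\kappa^2\}$ otherwise. For $1<p\le p_*$ the density stays bounded in $L^p$, whatever the velocity field. For $p>p_*$ there are smooth data and a force, arbitrarily small in $L^1_tL^2_x\cap L^2_tH^{-1}_x$, for which the density in the chemotaxis-Navier-Stokes system blows up in $L^p$ in finite time. This holds for the deterministic system, and with probability arbitrarily close to one under multiplicative L\'evy noise. The proof combines a duality argument for an idealized mixing process with a Cantor-type cascade of incompressible flows.
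\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of problem}
Aerobic bacteria in water swim towards oxygen, consume it, and are carried along by the liquid. The chemotaxis-Navier-Stokes (CNS) system of Tuval et al.\ \cite{Tuval} describes these effects. Zhang and Liu \cite{ZL} constructed global martingale weak solutions of its three-dimensional stochastic version (SCNS) and asked about their regularity. We study the part of this question that is specific to chemotaxis: \emph{how singular can the fluid make the cell density?}

Let $\OO\subset\mathbb R^3$ be a bounded domain with smooth boundary, and let $\chi>0$. We consider
\begin{equation}\label{SCNS}
\left\{
\begin{aligned}
&\dd n+u\cdot\nabla n\,\dd t=\Delta n\,\dd t-\chi\div(n\nabla c)\,\dd t,\\
&\dd c+u\cdot\nabla c\,\dd t=\Delta c\,\dd t-nc\,\dd t,\\
&\dd u+\big((u\cdot\nabla)u+\nabla P\big)\dd t=(\Delta u+n\nabla\Phi+F)\,\dd t+\dd\mathcal N(u),\qquad \div u=0,
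\end{aligned}
\right.
\end{equation}
with homogeneous Neumann conditions for the cell density $n$ and the oxygen concentration $c$, and with $u=0$ on $\partial\OO$. Here $\Phi$ is the gravitational potential, $F$ is a body force, and
\[
\dd\mathcal N(u)=h(t,u)\,\dd t+g(t,u)\,\dd W_t+\int_{Z_0}K(u(t-),\xi)\,\widetilde\varpi(\dd t,\dd\xi)+\int_{Z\setminus Z_0}G(u(t-),\xi)\,\varpi(\dd t,\dd\xi)
\]
is the L\'evy-type force of \cite{ZL}. The cylindrical Wiener process $W$ on a Hilbert space $U$ and the Poisson random measure $\varpi$, with intensity $\dd t\otimes\mu$ and compensated version $\widetilde\varpi$, are independent. They are defined on a fixed stochastic basis satisfying the usual conditions. The deterministic case $\mathcal N=0$ is included.

\subsection{History}

\textsc{Weak solutions.} In dimension two the CNS system has global classical solutions \cite{W12}, and the SCNS system is globally well posed \cite{ZZ}. In dimension three, Winkler constructed global weak solutions \cite{W16} and proved their eventual smoothness \cite{W17}. Partial regularity is studied in \cite{CLWW}, and the stochastic existence theory is in \cite{ZL}. These works rest on an entropy inequality, which bounds $\int n\ln n$ in terms of the data and $\int_0^t\|\nabla u\|_{L^2}^2$. They leave open whether $n$ can become unbounded.

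\textsc{Regularity of the density.} Tao \cite{Tao} used functionals $\int n^p\varphi(c)$ to obtain bounded solutions of the fluid-free system when $\chi\|c_0\|_{L^\infty}$ is small. His condition was relaxed by Baghaei and Khelghati \cite{BK}; see the survey \cite{LW}, and \cite{CKL} for the coupled system. Such functionals are unaffected by incompressible transport. Very recently Shi, Wang and Yang removed the smallness condition for the unforced chemotaxis-Stokes system in $\mathbb R^3$ \cite{SWY1} and for the fluid-free system in bounded domains \cite{SWY2}. Thus chemotaxis with consumption does not produce singularities by itself.

\textsc{The role of the flow.} For chemotaxis with signal production, mixing is known to suppress blow-up \cite{KX}. For the fluid alone, forces admitted by the Leray-Hopf theory can produce unbounded velocities \cite{GG} and non-uniqueness \cite{ABC}. Blow-up with a smooth force was announced by OpenAI in 2026; see \cite{LR}. None of this implies anything about $n$. A passive scalar, for instance, obeys the maximum principle however singular the flow is.

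The \emph{main contribution} of this paper is to show that the fluid can make $n$ blow up, and to find the exact threshold. To our knowledge, these are the first solutions with unbounded density for the CNS system with linear diffusion, constant sensitivity and linear consumption under the above boundary conditions.

\subsection{Main result}
Let $\mathrm A$ be the Stokes operator and $\mathcal P$ the Leray projection onto $L^2_\sigma(\OO)$. Fix $\alpha\in(\frac34,1)$, so that $\mathscr D(\mathrm A^\alpha)\subset L^\infty$. We use the following part of the hypotheses of \cite{ZL}.

\begin{itemize}
\item[$(\mathbf A)$] $\Phi\in W^{1,\infty}(\OO)$ and $\mu(Z\setminus Z_0)<\infty$. For $H=\mathscr D(\mathrm A^{1/2})$ and $H=\mathscr D(\mathrm A^\alpha)$, the measurable coefficients $h,g,K,G$ map $H$ into $H$, $\mathcal L_2(U;H)$, $L^2(Z_0,\mu;H)$ and $L^2(Z\setminus Z_0,\mu;H)$, respectively. They are Lipschitz and of linear growth, uniformly in time.
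\end{itemize}

\begin{definition}
Let $0<T\le\infty$ and $u\in L^\infty_{loc}([0,T);L^\infty\cap L^2_\sigma)$. A pair $(n,c)$ of nonnegative continuous functions on $\overline\OO\times[0,T)$ is a \emph{regular solution with velocity $u$} if $\nabla c\in L^\infty_{loc}([0,T);L^\infty)$ and the first two equations of \eqref{SCNS} hold in the mild sense.

A \emph{local pathwise solution} $(n,c,u,\zeta)$ consists of a stopping time $\zeta>0$ and adapted processes such that, almost surely on $[0,\zeta)$, the velocity $u$ is c\`adl\`ag in $\mathscr D(\mathrm A^\alpha)$ and solves the third equation, and $(n,c)$ is a regular solution with velocity $u$.
\end{definition}

Fix $M>0$. The bound $c\le M$ is preserved by the evolution. Put $\kappa=\chi M$, $\kappa_*=\pi\sqrt{2/3}$ and
\begin{equation}\label{pstar}
p_*(\kappa)=
\begin{cases}
4\pi^2/\kappa^2,&\kappa\le\kappa_*\quad(\text{Case I}),\\[2pt]
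\max\{1,\pi^2/\kappa^2\},&\kappa>\kappa_*\quad(\text{Case II}).
\end{cases}
\end{equation}

\begin{theorem}\label{thm}
Assume $(\mathbf A)$ and let $1<p<\infty$.

{\rm(i)} If $p\le p_*(\kappa)$, then every regular solution with $c_0\le M$, with any velocity, satisfies $\sup_{t<T}\|n(t)\|_{L^p}<\infty$. If $p<p_*(\kappa)$ and $\kappa\ne\kappa_*$, the bound depends only on $p,\chi,M,\OO$ and $\|n_0\|_{L^p}$.

{\rm(ii)} If $p>p_*(\kappa)$, then for every $\eps\in(0,1)$ there exist
\begin{itemize}
\item a time $T\in(0,\eps)$ and deterministic $n_0,c_0\in C_c^\infty(\OO)$ with $n_0\ge0$, $\int n_0\le\eps$ and $0\le c_0\le M$,
\item a progressively measurable force with $\|F\|_{L^1(0,T;L^2)}+\|F\|_{L^2(0,T;H^{-1})}\le\eps$ almost surely,
\item a local pathwise solution $(n,c,u,\zeta)$ of \eqref{SCNS} with data $(n_0,c_0,0)$ and $\mathbb P(\zeta=T)\ge1-\eps$,
\end{itemize}
such that on the event $\{\zeta=T\}$
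\begin{equation}\label{blow}
\limsup_{t\uparrow T}\|n(t)\|_{L^p}=\infty,
\end{equation}
while
\begin{equation}\label{ubound}
u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0),\qquad \sup_{t<T}\,(T-t)^\sigma\|u(t)\|_{L^\infty}<\infty\quad\text{for all }\sigma>\tfrac12 .
\end{equation}
If $\mathcal N=0$, then $F$ is deterministic, $\zeta=T$, and $n,c,u$ are smooth on $\overline\OO\times[0,T)$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item Since $p_*<\infty$, the density can blow up in $L^\infty$ however small the oxygen level and the mass are. The velocity lies in $L^s_tL^\infty_x$ for every $s<2$, so it only just misses the Serrin class.
\item If $\kappa\ge\pi$, the $L\log L$ bound of \cite{W16,ZL} cannot be improved to an $L^p$ bound for any $p>1$ by energy-level information on the force and the fluid.
\item At $\kappa_*$ the exponent $p_*$ jumps from $6$ to $\frac32$. For $\kappa\le\kappa_*$ the density is bounded in some $L^r$ with $r>\frac32$, and consumption is negligible at small scales. For $\kappa>\kappa_*$ the flow can exploit consumption at every scale, and consumption then \emph{helps} aggregation.
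\end{itemize}
\end{remark}

\begin{remark}
The force in (ii) belongs to the classes of the Leray-Hopf theory, as in \cite{ABC,GG}, but it becomes singular as $t\uparrow T$. It is therefore rougher than the forces allowed in \cite{ZL}. We do not decide whether $n$ can blow up when $F=0$. The proof also works without the term $(u\cdot\nabla)u$, and for that model on $\mathbb R^3$ blow-up is impossible without a force \cite{SWY1}.
\end{remark}

\subsection{Outline of proof and main ideas}
Part (i) uses Tao's method with a cosine weight. Its first step is essentially known \cite{Tao,BK,SWY1}. The main work is in part (ii).

A fast incompressible flow rearranges $(n,c)$ at will, so only the joint distribution of their values matters. We first study an idealized process on such distributions. We show that for any $q>p_*$ it turns a unit volume of density $1$ into a volume $\lambda^{-q}$ of density $\lambda\gg1$. If this failed, the Hahn-Banach theorem would give a function $\Psi(n,c)$ whose integral decreases along the process, and a Sturm-type identity excludes such a function. This duality is in the spirit of Burkholder's method \cite{Bu}, and the search for a sharp exponent through laminates resembles \cite{AFS}.

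Next we realize the process by alternating fast stirring and rest. Finally we iterate it on a Cantor-like family of sites, in a geometry similar to Scheffer's \cite{Sch}. Each site produces $J$ new ones, smaller by a factor $m>J$, which keeps the energy finite. The difficulty is that every generation needs cell-free fluid with $c\approx M$ and with $c\approx0$, and the errors in these levels add up. Each site therefore carries two reservoirs, whose relative size in generation $k$ is of order $\sqrt k$. Their contamination is then summable, and the cost of moving them is subexponential in $k$.

\subsection{Organization of the paper}
Section \ref{s2} proves part (i). Section \ref{s3} treats the idealized process, and Section \ref{s4} provides the tools for realizing it. Section \ref{s5} carries out the iteration and proves part (ii).

\section{Estimates independent of the fluid}\label{s2}

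Let $(n,c)$ be a regular solution with $n_0\not\equiv0$. On compact subintervals of $(0,T)$ the density is bounded away from zero, and $n,c\in L^2_tH^1\cap H^1_t(H^1)^*$. For smooth $\Psi$, the chain rule and $u\in L^2_\sigma$ give
\begin{equation}\label{chain}
\frac{\dd}{\dd t}\int\Psi(n,c)=-\int\mathcal Q_\Psi-\int nc\,\Psi_c,
\end{equation}
where, with $\mathbf b=\nabla\ln n-\frac\chi2\nabla c$,
\[
\mathcal Q_\Psi=n^2\Psi_{nn}\Big(|\mathbf b|^2-\frac{\chi^2}4|\nabla c|^2\Big)+2n\Psi_{nc}\,\mathbf b\cdot\nabla c+\Psi_{cc}|\nabla c|^2 .
\]

\begin{proof}[Proof of Theorem \ref{thm}\,{\rm(i)}]
Let $k>\sqrt p\,\chi/2$, and suppose that $\omega(c)=\cos(k(c-b))$ is positive on $[0,M]$. For $\Psi=n^p\omega(c)^{1-p}$ one computes
\[
\mathcal Q_\Psi=(p-1)\Psi\Big[p\Big|\mathbf b-\frac{\omega'}{\omega}\nabla c\Big|^2+\Big(k^2-\frac{p\chi^2}4\Big)|\nabla c|^2\Big].
\]
Hence
\begin{equation}\label{Lp}
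\frac{\dd}{\dd t}\int\Psi+\frac1C\int|\nabla n^{p/2}|^2\le(p-1)\int nc\,\frac{\omega'}{\omega}\Psi .
\end{equation}

\textsc{Step 1.} If $p<\pi^2/\kappa^2$, take $b=0$ and $kM<\pi/2$. Then $\omega'\le0$, so $\|n(t)\|_{L^p}\le C\|n_0\|_{L^p}$.

\textsc{Step 2.} Let $\kappa<\kappa_*$ and $\pi^2/\kappa^2\le p<4\pi^2/\kappa^2$. By Step 1, $n$ is bounded in $L^r$ for some $r\in(\frac32,p)$. Take $b=M/2$ and $kM<\pi$. The right side of \eqref{Lp} is at most
\[
C\int n^{p+1}\le C\|n\|_{L^r}\|n^{p/2}\|_{L^{2r'}}^2 .
\]
Since $2r'<6$, interpolation and conservation of mass give $\|n^{p/2}\|_{L^{2r'}}^2\le\eta\|\nabla n^{p/2}\|_{L^2}^2+C_\eta$ for every $\eta>0$. Thus $\frac{\dd}{\dd t}\int\Psi+\int\Psi\le C$, which bounds $\|n\|_{L^p}$.

\textsc{Step 3.} Let $1<p\le p_*(\kappa)$, so that $\kappa<\pi$, and fix $t_1\in(0,T)$. The strong maximum principle gives $c(t_1)\le M'$ for some $M'\in(0,M)$ with $\chi M'\ne\kappa_*$. As $p_*$ is strictly decreasing on $(0,\pi]$, we have $p<p_*(\chi M')$. Steps 1 and 2 apply from time $t_1$ on.
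\end{proof}

\begin{remark}
Steps 1 and 2 remain valid if the chemotactic flux and the consumption term are multiplied by functions with values in $[0,1]$. This covers the approximate system of \cite{ZL} with constant sensitivity and linear consumption. If the approximate initial densities are bounded in $L^p$, the resulting martingale solutions therefore satisfy the same deterministic bounds, by lower semicontinuity.
\end{remark}

\section{An idealized mixing process}\label{s3}

\subsection{Mixtures and moves}
Write $w=(n,c)$, $\ZZ=[0,\infty)\times[0,M]$ and $\ZZ^\circ=(0,\infty)\times(0,M)$. A \emph{mixture} is a finite nonnegative measure $\nu$ with compact support in $\ZZ$. It records how much fluid is in each state, and $|\nu|$ is its total volume. Put
\[
\ee_\lambda=\delta_{(\lambda,M/2)},\qquad \mathsf f=\delta_{(0,M)}+\delta_{(0,0)} .
\]
We consider three moves. Each preserves $|\nu|$ and $\int n\,\dd\nu$.

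\begin{itemize}
\item[(M1)] \emph{Averaging} replaces $\int\nu_w\,\dd\nu'(w)$ by $\nu'$, where $(\nu_w)$ is a measurable family of probability measures and $\nu_w$ has barycenter $w$.
\item[(M2)] \emph{Lamination.} Let $(\bar w_\xi)_{0<\xi<V_0}$ be a measurable family of $\ZZ$-valued solutions of
\begin{equation}\label{1D}
n_t=n_{yy}-\chi(nc_y)_y,\qquad c_t=c_{yy},
\end{equation}
with a common period in $y$, and bounded in $C^2(\mathbb R\times[0,1])$. Let $\nu_t$ be the image under $(\xi,y)\mapsto\bar w_\xi(y,t)$ of $\dd\xi$ times the normalized Lebesgue measure on a period. The move replaces $\nu_0$ by $\nu_1$.
\item[(M3)] \emph{Starvation} replaces $\nu$ by its image $\mathsf S\nu$ under $(n,c)\mapsto(n,c\mathbf 1_{\{n=0\}})$.
\end{itemize}

We write $\nu\succ\nu'$ if, for some $V\ge0$, finitely many moves (M1) and (M2) transform $\nu+V\mathsf f$ into a mixture $\ge\nu'$. We write $\nu\succ_s\nu'$ if (M3) is also allowed.

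Both relations are transitive. Both are invariant under multiplication of the measures by a positive constant and under the dilations $n\mapsto tn$. Since (M1) and (M2) can leave any part of a mixture unchanged, $\succ$ is also additive. We do not claim this for $\succ_s$, because consumption cannot be switched off in part of the fluid. Averaging a volume $n'/n$ of the state $(n,c)$ with a suitable part of $\mathsf f$ gives
\begin{equation}\label{dilute}
\delta_{(n,c)}\succ\ee_{n'}\qquad\text{for }0<n'\le n/2,\quad 0\le c\le M .
\end{equation}

The goal of this section is the following result.

\begin{proposition}\label{amp}
Let $q>p_*(\kappa)$. For all large $\lambda$ we have $\ee_1\succ\lambda^{-q}\ee_\lambda$ in Case I, and $\ee_1\succ_s\lambda^{-q}\ee_\lambda$ in Case II.
\end{proposition}

We first show that every interior state can be reached. The argument is related to the theory of invariant regions \cite{CCS}.

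\begin{lemma}\label{reach}
Let $w_0\in(0,\infty)\times[0,M]$ and let $\mathcal K\subset\ZZ^\circ$ be compact. There is $C$ such that $C|\nu|\delta_{w_0}\succ\nu$ for every mixture $\nu$ supported in $\mathcal K$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of $w$ such that $\delta_{w_0}\succ t\delta_w$ for some $t>0$. It is convex and contains $w_0$ and $\{0\}\times[0,M]$. A compact subset of its interior lies in the convex hull of finitely many $w_i\in\mathcal R$. Any mixture $\nu$ on that subset is an average of a measure $\le|\nu|\sum\delta_{w_i}$. So the assertion holds for compact subsets of the interior of $\mathcal R$.

It remains to show that the concave function $N(c)=\sup\{n:(n,c)\in\mathcal R\}$ is infinite on $(0,M)$. Otherwise it is finite and positive there. Choose a point $c_1$ of differentiability, and put $n_1=N(c_1)$ and $b=N'(c_1)$. For small $\eps$ and a suitable $\sigma=o(\eps)$, the profile
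\[
n=n_1-\sigma+\eps b\cos y,\qquad c=c_1+\eps\cos y
\]
takes values in the interior of $\mathcal R$. Hence a multiple of its distribution can be reached from $\delta_{w_0}$. Under \eqref{1D} the profile becomes, at time $1$,
\[
n=n_1+\eps e^{-1}(b+\chi n_1)\cos y+o(\eps),\qquad c=c_1+\eps e^{-1}\cos y .
\]
Near $y=0$ these states lie strictly above the tangent line $n=n_1+b(c-c_1)$. Their average is a point of $\mathcal R$ above that line, which contradicts concavity.
\end{proof}

\subsection{Duality}
Let $\mathcal M$ be the space of signed measures with compact support in $\ZZ^\circ$. Let $\mathcal C\subset\mathcal M$ be the convex cone of all measures
\[
\mu_1-\mu_1'+\mu_2-\mu_2',\qquad \mu_1\succ\mu_1',\quad \mathsf S\mu_2\succ\mu_2',
\]
where $\mu_i,\mu_i'\in\mathcal M$ are mixtures, and where $\mu_2=\mu_2'=0$ in Case I. It contains the nonnegative measures and is invariant under $n\mapsto tn$.

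\begin{lemma}\label{cat}
Suppose that $t>0$ and $t\ee_1-\ee_\lambda\in\mathcal C$. Then $(t+1)\ee_1\succ\ee_\lambda$ in Case I. In Case II, $C(t+2)\ee_1\succ_s\ee_{\lambda/2}$, with $C$ independent of $t$ and $\lambda$.
\end{lemma}

\begin{proof}
We have $t\ee_1+\mu_1'+\mu_2'=\ee_\lambda+\mu_1+\mu_2$, and therefore
\[
t\ee_1+\mathsf S\mu_2+\mu_1\succ\ee_\lambda+\mu_2+\mu_1 .
\]
Divide this relation by $j$ and apply it $j$ times. This replaces $\mu_1$ by $\mu_1/j$ on both sides. For large $j$, Lemma \ref{reach} gives $\ee_1\succ\mu_1/j$. Hence
\begin{equation}\label{cat1}
(t+1)\ee_1+\mathsf S\mu_2\succ\ee_\lambda+\mu_2,
\end{equation}
which settles Case I.

In Case II let $\mathsf b=\mathsf S\ee_2$, so that $\mathsf b\succ\ee_1$ by \eqref{dilute}. Start from $(t+2)\mathsf b$. For large $j$, turn one copy of $\mathsf b$ into $\mu_2/j$ and apply starvation. Then repeat the following $j$ times: use \eqref{cat1} to turn $\frac1j((t+1)\mathsf b+\mathsf S\mu_2)$ into $\frac1j(\ee_\lambda+\mu_2)$, and apply starvation. The unused part of $\mathsf b$ and the part of $\mathsf S\ee_\lambda$ already produced are unaffected by starvation. Thus $(t+2)\mathsf b\succ_s\mathsf S\ee_\lambda\succ\ee_{\lambda/2}$. Finally $C\ee_1\succ\ee_2\succ_s\mathsf b$ by Lemma \ref{reach}.
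\end{proof}

Let $I$ be a linear functional on $\mathcal M$ which is nonnegative on $\mathcal C$. By Lemma \ref{reach}, $|I(\nu)|\le C_{\mathcal K}I(\ee_1)\|\nu\|_{TV}$ for $\nu$ supported in a compact set $\mathcal K$.

Fix a small $\eta>0$ and a random vector $(\sigma,\gamma)$ with a smooth density supported in $[-\eta,\eta]^2$. Let $\varrho_w$ be the law of $(ne^\sigma,c+\gamma)$, and define
\[
\Psi(w)=I(\varrho_w),\qquad w\in(0,\infty)\times(\eta,M-\eta).
\]
The map $w\mapsto\varrho_w$ is smooth in total variation. So $\Psi$ is smooth and nonnegative, and $\int\Psi\,\dd\nu=I(\int\varrho_w\,\dd\nu(w))$ for compactly supported $\nu$.

\begin{lemma}\label{bell}
Put $H=n\Psi_n-\Psi$. Then
\begin{align}
&n^2\Psi_{nn}\big(\beta^2-\tfrac{\chi^2}4\big)+2\beta n\Psi_{nc}+\Psi_{cc}\ge0&&\text{for all }\beta\in\mathbb R,\label{B1}\\
&H+(c-b)\Psi_c\ge0&&\text{for all }b\in[\eta,M-\eta],\label{B2}\\
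&\tfrac{3\eta}{M}H+(c-2\eta)\Psi_c\ge0&&\text{in Case II}.\label{B3}
\end{align}
In particular $H\ge0$. Moreover, $\Pi(s)=I(\ee_{\exp s})$ is continuous. For $c$ in a compact subset of $(\eta,M-\eta)$ and $|s-s'|\le1$,
\begin{equation}\label{B4}
C^{-1}(\Psi+|\Psi_c|)(e^s,c)\le\Pi(s')\le C\Psi(e^s,c),
\end{equation}
where $C$ is independent of $s$ and $I$.
\end{lemma}

\begin{proof}
The maps $(n,c)\mapsto(ne^\sigma,c+\gamma)$ are symmetries of \eqref{1D}. By (M2) and parabolic scaling, $\int\Psi\,\dd y$ is nonincreasing along smooth periodic solutions with values in the domain of $\Psi$. As in \eqref{chain}, this gives $\int\mathcal Q_\Psi\,\dd y\ge0$ for every smooth periodic profile. Apply this to $(n,c)+\eps(n(\beta+\frac\chi2),1)\sin y$ and let $\eps\to0$. This yields \eqref{B1}. Letting $\beta\to\infty$ gives $\Psi_{nn}\ge0$, and then \eqref{B1} shows that $\Psi$ is convex.

Every mixture on $\{n=0\}$ is an average of part of a multiple of $\mathsf f$. Averaging $(ne^\sigma,c+\gamma)$ with $(0,b+\gamma)$ gives $\theta\varrho_{(n,c)}\succ\varrho_{(\theta n,\theta c+(1-\theta)b)}$ for $0<\theta\le1$. Apply $I$ and differentiate at $\theta=1$ to obtain \eqref{B2}.

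In Case II let $1-\theta=3\eta/M$. Averaging $(ne^\sigma,0)$ with $(0,\frac{2\eta+\gamma}{1-\theta})\in\ZZ$ gives $\theta\,\mathsf S\varrho_{(n,c)}\succ\varrho_{(\theta n,2\eta)}$. By convexity,
\[
\theta\Psi(n,c)\ge\Psi(\theta n,2\eta)\ge\Psi-(1-\theta)n\Psi_n-(c-2\eta)\Psi_c ,
\]
which is \eqref{B3}.

By (M1), $\lambda\mapsto I(\ee_\lambda)$ is convex, hence continuous. By dilation invariance it suffices to prove \eqref{B4} for $s=0$. The first inequality follows from Lemma \ref{reach} and the bound for $I$ in total variation. For the second, average $\varrho_w$, dilute it to $\ee_{1/4}$ by \eqref{dilute}, and apply Lemma \ref{reach}.
\end{proof}

\subsection{The optimal amplification rate}

\begin{proof}[Proof of Proposition \ref{amp}]
Define $\mathsf p(\nu)=\inf\{t\in\mathbb R:t\ee_1-\nu\in\mathcal C\}$ on $\mathcal M$. By Lemma \ref{reach} and conservation of mass, $\int n\,\dd\nu\le\mathsf p(\nu)<\infty$. The functional $\mathsf p$ is sublinear. The function $B(s)=\mathsf p(\ee_{\exp s})$ is locally bounded and satisfies $B(s)\ge e^s$. By dilation invariance, $B(s+s')\le B(s)B(s')$. Hence
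\[
q_0=\lim_{s\to\infty}s^{-1}\ln B(s)\in[1,\infty)
\]
exists. By Lemma \ref{cat}, it suffices to prove $q_0\le p_*$. Suppose that $q_0>p_*$, and write $q=q_0$ for the rest of the proof.

\textsc{Step 1 (A weight).} Choose $k<\sqrt q\,\chi/2$ with $kM>\pi$ in Case I and $kM>\pi/2$ in Case II. Put $\omega(c)=\cos(k(c-b))$ and $\beta=\omega'/\omega$, so that $\beta'=-k^2-\beta^2$. We choose $b$, $\eta$ and an interval $[c_1,c_2]\subset(2\eta,M-\eta)$ on which $\omega>0$, in such a way that for every $I$
\begin{equation}\label{bc}
\Psi_c+\beta H\ge0\quad\text{at }c=c_1,\qquad \Psi_c+\beta H\le0\quad\text{at }c=c_2 .
\end{equation}

In Case I take $b=M/2$. The zeros $b\pm\frac\pi{2k}$ of $\omega$ lie in $(0,M)$. Take $c_1,c_2$ between them and so close to them that $\beta(c_1)>1/c_1$ and $\beta(c_2)<-1/(M-c_2)$. For small $\eta$, \eqref{bc} follows from \eqref{B2} and $H\ge0$.

In Case II take $b\in(0,\frac\pi{2k})$ with $b+\frac\pi{2k}<M$. Choose $c_2$ as before and $c_1=b/2$, so that $\beta(c_1)>0$. For small $\eta$, the inequality at $c_1$ now follows from \eqref{B3}.

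\textsc{Step 2 (A Sturm identity).} For $0\le\vartheta\in C_c^2(\mathbb R)$ put
\[
\varphi(c)=\int\Psi(e^s,c)e^{-qs}\vartheta(s)\,\dd s,\qquad
\mathcal E=\int\Pi(s)e^{-qs}\big(|\vartheta'|+|\vartheta''|\big)\dd s .
\]
Integrate \eqref{B1}, with $\beta=\beta(c)$, and \eqref{bc} against $e^{-qs}\vartheta$. Since $n\partial_n=\partial_s$, integration by parts and \eqref{B4} give
\[
\mathscr L\varphi:=\varphi''+2q\beta\varphi'+q(q-1)\big(\beta^2-\tfrac{\chi^2}4\big)\varphi\ge-C\mathcal E\quad\text{on }[c_1,c_2],
\]
and $\big[\omega^{q+1}(\varphi'+(q-1)\beta\varphi)\big]_{c_1}^{c_2}\le C\mathcal E$. Direct differentiation shows that
\[
\Big(\omega^{q+1}\big(\varphi'+(q-1)\beta\varphi\big)\Big)'=\omega^{q+1}\Big(\mathscr L\varphi+(q-1)\big(\tfrac{q\chi^2}4-k^2\big)\varphi\Big).
\]
The last coefficient is positive. Integrating over $[c_1,c_2]$ and using \eqref{B4}, we obtain
\begin{equation}\label{sturm}
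\int\Pi(s)e^{-qs}\vartheta\,\dd s\le C_1\int\Pi(s)e^{-qs}\big(|\vartheta'|+|\vartheta''|\big)\dd s ,
\end{equation}
where $C_1\ge1$ is independent of $I$ and $\vartheta$.

\textsc{Step 3 (Conclusion).} Let $\eps=1/(4C_1)$ and $S\ge1$. In \eqref{sturm} take $\vartheta=\psi(s)/\cosh(\eps(s-S))$, where the cut-off $\psi$ equals $1$ on $[0,2S]$ and is supported in $[-1,2S+1]$. The terms in which $\psi$ is not differentiated are absorbed on the left. With \eqref{B4} this gives
\[
e^{-qS}\Pi(S)\le Ce^{-\eps S}\big(\Pi(0)+e^{-2qS}\Pi(2S)\big).
\]
By the Hahn-Banach theorem there is a linear $I\le\mathsf p$ with $\Pi(S)=B(S)$. It is nonnegative on $\mathcal C$, because $\mathsf p(-\nu)\le0$ for $\nu\in\mathcal C$. Therefore
\[
e^{-qS}B(S)\le Ce^{-\eps S}\big(1+e^{-2qS}B(2S)\big).
\]
As $S\to\infty$, the left side is $e^{o(S)}$ and the right side is $e^{-\eps S+o(S)}$. This is a contradiction.
\end{proof}

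\section{Realization by incompressible flows}\label{s4}

Let $D$ be a dilation of $\OO$ by a factor at least $1$. For $\ZZ$-valued $w=(n,c)$ and $\Lambda\ge0$ we consider the Neumann problem for
\begin{equation}\label{scaled}
n_t+(v+z)\cdot\nabla n=\Delta n-\chi\div(n\nabla c),\qquad c_t+(v+z)\cdot\nabla c=\Delta c-\Lambda nc .
\end{equation}
The control $v$ is smooth, divergence free and compactly supported in $D$. The disturbance $z$ is any measurable field with $z(t)\in L^2_\sigma(D)$ and $|z|\le1$. Constants may depend on $\chi,M,\OO$, but never on $z$ or on the dilation factor. Put $Y=C^{1/2}(\overline D)\times W^{1,\infty}(D)$.

We use the classical bounds for the Neumann Green function of $\partial_t-\div(\mathsf a\nabla)$ with a uniformly elliptic Lipschitz matrix $\mathsf a$:
\begin{equation}\label{green}
|\nabla_x^i\nabla_y^j\mathcal G(x,t;y,s)|\le C(t-s)^{-\frac{3+i+j}2}e^{-\frac{|x-y|^2}{C(t-s)}},\qquad i,j\in\{0,1\},\quad 0<t-s\le1 .
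\end{equation}
They follow from the Gaussian upper bound \cite{Da} and local gradient estimates \cite{Li}. The bound with $i=j=0$ also holds in the presence of a bounded drift \cite{Da}.

\subsection{Stirring and rest}

\begin{lemma}[Stirring]\label{stir}
Let $\bar v\in C_c^\infty(D\times(0,1))$ be divergence free with flow $X_t$, and let $|\nabla\bar v|+|\nabla^2\bar v|+\Lambda\le B$. There is $C=C(B)$ with the following property. If $A\ge1$, $\|w(0)\|_Y\le A$, $\tau\le(CA)^{-4}$ and $v=\tau^{-1}\bar v(x,t/\tau)$, then \eqref{scaled} has a unique solution on $[0,\tau]$, and
\[
\|w(t)\|_Y\le CA,\qquad \|w(t)\circ X_{t/\tau}-w(0)\|_{L^\infty}\le CA\tau^{1/4}.
\]
\end{lemma}

\begin{proof}
Since $\det DX=1$, the function $\tilde w=w\circ X_{t/\tau}$ solves
\[
\tilde n_t=\div(\mathsf a\nabla\tilde n-\chi\tilde n\,\mathsf a\nabla\tilde c-\tilde n\tilde z),\qquad
\tilde c_t=\div(\mathsf a\nabla\tilde c)-\tilde z\cdot\nabla\tilde c-\Lambda\tilde n\tilde c,
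\]
with $\mathsf a=(DX)^{-1}(DX)^{-T}$ and $|\tilde z|\le C$. In the variables $(x/\sqrt\tau,t/\tau)$ the matrix $\mathsf a$ is uniformly elliptic and Lipschitz. So \eqref{green} holds on $[0,\tau]$, uniformly in $\tau$.

The evolution operator $\mathcal G_{t,s}$ preserves constants. By \eqref{green} it is bounded on $C^{1/2}$ and on $W^{1,\infty}$, and
\begin{gather*}
\|\mathcal G_{t,0}f-f\|_{L^\infty}\le Ct^{1/4}\|f\|_{C^{1/2}},\qquad
\|\mathcal G_{t,s}f\|_{W^{1,\infty}}\le C(t-s)^{-1/2}\|f\|_{L^\infty},\\
\|\mathcal G_{t,s}\div f\|_{L^\infty}+(t-s)^{1/4}\|\mathcal G_{t,s}\div f\|_{C^{1/2}}\le C(t-s)^{-1/2}\|f\|_{L^\infty}.
\end{gather*}
Hence the Duhamel map is a contraction on a ball of radius $CA$ in $L^\infty(0,\tau;Y)$ once $A\tau^{1/4}$ is small. Its fixed point satisfies $|\tilde w(t)-w(0)|\le C(A\tau^{1/4}+A^2\tau^{1/2})$.
\end{proof}

The case $\bar v=0$ gives local well-posedness in $Y$. The next estimates do not depend on $\|w(0)\|_Y$.

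\begin{lemma}[Rest]\label{rest}
There is $C_0\ge2$ with the following property. Let $v=0$, $w(0)\in Y$, $n(0)\le A$, $\tau\le1$ and $2C_0\Lambda A\tau\le1$. Then the solution exists on $[0,\tau]$, and for $0<t\le\tau$
\begin{gather}
\|\nabla c(t)\|_{L^\infty}\le C_0t^{-1/2},\qquad \|n(t)\|_{C^{1/2}}\le CAt^{-1/4},\label{r1}\\
n(x,t)\le C_0\sup_{y\in D}\,e^{-|x-y|/\sqrt t}\,\EE n(y,0),\label{r2}\\
\Big|\int\psi\,(n(t)-n(0))\Big|\le CA\sqrt t\,\|\psi\|_{W^{2,1}}\qquad\text{for }\psi\in C_c^2(D).\label{r3}
\end{gather}
Here $\EE$ is either the identity, or it replaces a function by its averages on some disjoint cubes in $D$ of side at most $\sqrt t$ and leaves it unchanged elsewhere.
\end{lemma}

\begin{proof}
As long as $\Lambda t\sup_{s\le t}\|n(s)\|_{L^\infty}\le1$, Duhamel's formula gives
\[
\|\nabla c(t)\|_{L^\infty}\le Ct^{-1/2}+C\int_0^t(t-s)^{-1/2}\|\nabla c(s)\|_{L^\infty}\dd s .
\]
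Hence $n_t=\Delta n-\div(nb)$, where $b=\chi\nabla c+z$ satisfies $|b|\le Ct^{-1/2}$.

To prove \eqref{r2} we may rescale to $t=1$. Put $\psi=e^{-2|x-\cdot|}$ and $\psi_s=e^{(1-s)\Delta}\psi$. The heat kernel has unit mass, so \eqref{green} gives $C^{-1}\psi\le\psi_s\le C\psi$ and $|\nabla\psi_s|\le C\psi$. Thus
\[
\frac{\dd}{\dd s}\int n\psi_s=\int nb\cdot\nabla\psi_s\le Cs^{-1/2}\int n\psi_s .
\]
On $[\frac12,1]$ the drift is bounded. The Gaussian bound and Gronwall's inequality yield
\[
n(x,1)\le C\int\psi\,n(\tfrac12)\le C\int\psi\,n(0)\le C\int\psi\,\EE n(0),
\]
which implies \eqref{r2}. In particular $n\le C_0A$, so the condition assumed at the start persists up to time $\tau$. Duhamel's formula on $[t/2,t]$ gives the H\"older bound, and with it continuation up to $\tau$. Testing the equation for $n$ gives \eqref{r3}.
\end{proof}

\begin{lemma}[Locality]\label{local}
Let $w$ solve \eqref{scaled} on $[0,\theta]$ with $\theta\le1$. Suppose that $v=0$ in $\mathcal U=B(x_0,R)\cap D$, where $R\ge2$.

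{\rm(a)} If $\Lambda+\sup_t\|w(t)\|_Y\le A$, $n(0)\le\beta\le1$ in $\mathcal U$, and $2C_0\Lambda\beta\le1$, then
\[
n(x_0,t)\le C_0\beta+C(A)e^{-R/8}.
\]

{\rm(b)} If $B(x_0,R)\subset D$, $n\le\beta$ in $\mathcal U\times[0,\theta]$, and $|c(0)-b|\le\gamma$ in $\mathcal U$ for a constant $b\in[0,M]$, then
\[
|c(x_0,t)-b|\le\gamma+M\Lambda\beta+Ce^{-R/2}.
\]
\end{lemma}

\begin{proof}
(a) Let $(\bar n,\bar c)$ solve \eqref{scaled} with $v=0$ and data $(\min\{n(0),\beta\},c(0))$. By Lemma \ref{rest}, $\bar n\le C_0\beta$. In $\mathcal U$, the differences $n'=n-\bar n$ and $c'=c-\bar c$ vanish initially and satisfy
\[
n'_t+z\cdot\nabla n'=\Delta n'-\chi\div(n'\nabla c+\bar n\nabla c'),\qquad c'_t+z\cdot\nabla c'=\Delta c'-\Lambda(n'c+\bar nc').
\]
Let $\psi=(e^{-|x-x_0|}-e^{-R})_+$, so that $|\nabla\psi|\le\psi+e^{-R}\mathbf 1_{\mathcal U}$. Test the equations with $n'\psi^2$ and $C'c'\psi^2$, where $C'$ is large enough to absorb the term $\bar n\nabla c'\cdot\nabla n'$. Then $\mathcal Y=\int(|n'|^2+C'|c'|^2)\psi^2$ satisfies $\dot{\mathcal Y}\le C\mathcal Y+CR^3e^{-2R}$. Hence
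\[
\|(n-C_0\beta)_+\|_{L^2(B(x_0,1)\cap D)}\le Ce^{-R/2}.
\]
Now use $\|f\|_{L^\infty}\le C\|f\|_{L^2}^{1/4}\|f\|_{C^{1/2}}^{3/4}$ near $x_0$.

(b) Compare $\pm(c-b)$ with $\gamma+M\Lambda\beta t+2Me^{2t-R/\sqrt3}\sum_{i=1}^3\cosh(x_i-x_{0,i})$.
\end{proof}

\subsection{Sorting the fluid}
Let $Q$ be a cube. For a partition of $Q$ into cubes of side $r$, let $\EE_r$ be the corresponding averaging operator. A \emph{Markov operator} is a positive linear operator on $L^1(Q)$ that preserves constants and integrals. The next lemma is a variant of classical approximation results \cite{Br,BG}.

\begin{lemma}\label{sort}
Given $Q$, $r$, $A$ and $\eta>0$, there is a finite set of divergence-free fields in $C_c^\infty(Q\times(0,1))$ with the following property. If $\|w\|_{C^{1/2}(Q)}\le A$ and $\TT$ is a Markov operator, then the time-one map $X$ of one of these fields satisfies
\[
|\EE_r(w\circ X^{-1}-\TT w)|\le\eta .
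\]
\end{lemma}

\begin{proof}
Let $Q_i$ be the cubes of side $r$. Take a finer grid of cubes $Q'_j$ on which every such $w$ oscillates by at most $\eta/4$. The numbers $t_{ij}=\int_{Q_i}\TT\mathbf 1_{Q'_j}\ge0$ have row sums $|Q_i|$ and column sums $|Q_j'|$. It suffices to make $|X(Q'_j)\cap Q_i|$ close to $t_{ij}$. On a sufficiently fine third grid this can be done by a permutation of the cubes, whatever $(t_{ij})$ is. There are finitely many permutations, and each is a product of exchanges of adjacent cubes. So we only need to realize one exchange, up to a set of arbitrarily small measure.

Let the two cubes form the box $(-2,2)\times(-1,1)^2$. Put $\mathcal H=((x_1/2)^{2l}+x_2^{2l})^{1/l}$ with a large integer $l$. Since $\mathcal H$ is even and homogeneous of degree two, all orbits of its planar Hamiltonian flow have the same period. Half a period maps $(x_1,x_2)$ to $(-x_1,-x_2)$. Use the stream function $\psi(x_3)f(\mathcal H)$. Here $\psi\in C_c^\infty(-1,1)$ equals $1$ on most of the interval, and $f$ is constant near $0$, vanishes near $[1,\infty)$, and has $f'=1$ on most of $(0,1)$. A reparametrization of time completes the proof.
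\end{proof}

Let $\nu$ be a mixture with $|\nu|\le|Q|/2$. A \emph{representation} of $\nu$ is a set $E\subset Q$ with a map $\bar w:E\to\ZZ$ that sends Lebesgue measure to $\nu$. We measure how far a state $w$ is from containing $\nu$ by
\[
d_Q(w,\nu)=\inf_{\TT}\|\TT w-\bar w\|_{L^1(E)} .
\]
Suppose that $\nu'$ is an average of $\nu$ as in (M1), and that $(E',\bar w')$ represents $\nu'$. For $x\in E'$ let $\TT'f(x)$ be the integral, with respect to $\nu_{\bar w'(x)}$, of the conditional expectation of $f|_E$ given $\bar w$. On $Q\setminus E'$ let $\TT'f$ be the mean of $f$ over $Q\setminus E$. Then $\TT'$ is a Markov operator with $\TT'\mathbf 1_E=\mathbf 1_{E'}$ and $\TT'(\bar w\mathbf 1_E)=\bar w'\mathbf 1_{E'}$.

Consequently $d_Q(w,\nu)$ does not depend on the representation, and \emph{it does not increase when $\nu$ is averaged}. Nor does it increase when $\nu$ is decreased or $Q$ is enlarged.

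\subsection{Realizing one move}
Fix $A\ge1$ and put $\Lambda_0=(4C_0A)^{-1}$. A \emph{basic move} is either a lamination or a \emph{partial starvation}. The latter is defined as in (M2), using a family
\[
\bar w_\xi(y,t)=\big(n(\xi),\,c(\xi)e^{-\Lambda_0n(\xi)t}\big).
\]
Put $\bar\Lambda=0$ for a lamination and $\bar\Lambda=\Lambda_0$ for a partial starvation. On $E=(0,V_0)\times(0,1)^2$ define
\[
\bar w^\tau(x,t)=\bar w_{x_1}(x_2/\sqrt\tau,\,t/\tau).
\]
Then $\bar w^\tau(0)$ and $\bar w^\tau(\tau)$ represent the input and the output of the move. For a lamination this requires $\tau^{-1/2}$ to be a multiple of the period.

\begin{lemma}\label{move}
For every basic move and $\eps>0$ there is $\delta\in(0,\Lambda_0)$ with the following property. Let $E\subset Q\subset D$, $v=0$ and $n(0)\le A$. If
\[
\tau\le\delta,\qquad|\Lambda\tau-\bar\Lambda|\le\delta,\qquad r\le\delta\sqrt\tau,\qquad\|\EE_rw(0)-\bar w^\tau(0)\|_{L^1(E)}\le\delta,
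\]
then $\|w(\tau)-\bar w^\tau(\tau)\|_{L^1(E)}<\eps$. The same $\delta$ works for all translates of $E$.
\end{lemma}

\begin{proof}
Lemma \ref{rest} applies, since $\Lambda\tau\le2\Lambda_0$. Suppose that the claim fails for solutions $w_i$ with $\delta_i\to0$. These solutions are uniformly bounded. So there are $\eps'>0$ and sets $E_i\subset E$, with $|E_i|\ge\eps'$ and at distance at least $\eps'$ from $\partial E$, on which $|w_i(\tau_i)-\bar w^{\tau_i}(\tau_i)|\ge\eps'$. For $x\in E_i$ put
\[
\mathcal D_{i,R}(x)=\int_{B(0,R)}\big|\EE_{r_i}w_i(x+\sqrt{\tau_i}\,x',0)-\bar w_{x_1}(x_2/\sqrt{\tau_i}+x_2',0)\big|\,\dd x' .
\]
The hypothesis and the continuity of translations in $L^1(0,V_0;C_{per})$ give $\int_{E_i}\mathcal D_{i,R}\to0$ for every $R$. Hence there are $x^i\in E_i$ and $R_i\to\infty$ with $\mathcal D_{i,R_i}(x^i)\to0$.

Consider the two sequences $w_i(x^i+\sqrt{\tau_i}\,x',\tau_it)$ and $\bar w_{x^i_1}(x_2^i/\sqrt{\tau_i}+x_2',t)$. The first solves \eqref{scaled} with a drift of size at most $\sqrt{\tau_i}$ and a consumption coefficient tending to $\bar\Lambda$. By \eqref{r1} and interior H\"older estimates, both converge along a subsequence, locally uniformly on $\mathbb R^3\times(0,1]$. Since $r_i/\sqrt{\tau_i}\to0$, their initial values converge weakly-$*$ to the same Lipschitz function.

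The two limits are bounded distributional solutions of the same Cauchy problem, with $|\nabla c|\le Ct^{-1/2}$. They therefore satisfy Duhamel's formula. This shows that $\nabla c$ is bounded, because $c(0)$ is Lipschitz and $nc$ is bounded. Gronwall's inequality in $L^\infty\times W^{1,\infty}$ then shows that the limits coincide. But they differ by at least $\eps'$ at $(x',t)=(0,1)$.
\end{proof}

\section{Construction of the blow-up}\label{s5}

\subsection{One generation}
Let $\mathbf i=(1,0,0)$, $c_+=M$ and $c_-=0$. The following definition involves two constants $a\in(0,1)$ and $\rho\ge8$, which are fixed below.

\begin{definition}
A state $w\in Y$ is \emph{$(L,\beta,\gamma)$-prepared} at a finite set $\Sigma$ of sites if the balls $B(s,10L)$, $s\in\Sigma$, are disjoint subsets of $D$ and the following hold.
\begin{itemize}
\item[(P1)] $n\le5C_0$ in $D$, $n\le a$ outside $\bigcup_sB(s,1)$, and $\int_{B(s,1)}n\ge\frac12$ for each $s$.
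\item[(P2)] $n\le\beta$ and $|c-c_\pm|\le\gamma$ in the \emph{supplies} $B(s\pm4\rho\mathbf i,\rho)$ and in the \emph{reservoirs} $B(s\pm4L\mathbf i,L)$.
\end{itemize}
\end{definition}

By a \emph{feedback} we mean a partition of a time interval into finitely many fixed subintervals, on each of which $v$ is chosen from a finite list by a Borel function of the state at the left endpoint. The fields in the lists vanish near the endpoints.

\begin{proposition}\label{gen}
Let $p>p_*(\kappa)$. There are $m\ge2$, $\lambda\in[2,m^2]$ and an integer $J\ge1$ with
\begin{equation}\label{Jm}
J<m,\qquad J\lambda^p>m^3,
\end{equation}
and positive constants $a,\rho,\Lambda_*,\delta_*,L_*,C_*$, such that the following holds whenever $\Lambda=\Lambda_*(\lambda/m^2)^k$ with $k\ge0$.

Let $L\ge L_*$, $L\le L^+\le2L$ and $\beta,\gamma\le\delta_*$. Let $w(0)$ be $(L,\beta,\gamma)$-prepared at $\Sigma$. There is a feedback on an interval $[0,\theta]$, $\theta\le1$, such that for every disturbance $z$:
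\begin{itemize}
\item[\rm(a)] $v$ is supported in $\bigcup_sB(s,10L)$, and $\|v\|_{C^2(D\times[0,\theta])}\le e^{C_*L}$;
\item[\rm(b)] the solution of \eqref{scaled} exists on $[0,\theta]$, and $n\le C_*$;
\item[\rm(c)] the state $(\lambda^{-1}n,c)(\cdot/m,\theta)$ on $mD$ is $(L^+,\beta^+,\gamma^+)$-prepared at a set $\Sigma^+$ of $J\#\Sigma$ sites, where
\[
\beta^+=\tfrac12\beta+C_*e^{-L/100},\qquad\gamma^+=\gamma+C_*\beta+C_*e^{-L/100}.
\]
\end{itemize}
The feedback rule, $\theta$ and $\Sigma^+$ depend only on $\Sigma$, $L$ and $L^+$.
\end{proposition}

\begin{proof}
All operations are performed at all sites simultaneously. We describe them for a site at the origin. The constant $L_*$ is chosen last, and all fixed sets below are then contained in $B(0,L)$. No constant depends on $L$ or $\Sigma$.

\textsc{Step 0 (Parameters).} Choose $p_*<q<q'<p$, with $q'<\frac32$ in Case II. Put $\lambda=m^{3/q'}$ in Case I and $\lambda=m^2$ in Case II. Let $J=\lceil m^3\lambda^{-q'}\rceil$ and $n_*=1/300$. Thus $J=1$ in Case I, and $J=\lceil m^{3-2q'}\rceil$ in Case II. Fix $m\ge100$ so large that the following hold.
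\begin{itemize}
\item The inequalities \eqref{Jm} are satisfied, and $\lambda\ge8C_0^3$.
\item Proposition \ref{amp} applies with $2\lambda/n_*$ in place of $\lambda$, and $(2\lambda/n_*)^{-q}\ge Jm^{-3}$.
\item The annulus $\{x_1=0,\ \frac18\le|x|\le\frac14\}$ contains points $\hat y_1,\dots,\hat y_J$ on distinct rays from the origin, at mutual distance at least $100/m$.
\end{itemize}
We obtain a finite sequence of moves from $\nu_0=\ee_{n_*}+V\mathsf f$ to a mixture $\ge Jm^{-3}\ee_{2\lambda}$. In Case I it contains no starvation. Let $\bar N\ge1$ bound the densities in all these mixtures. Put
\[
A=1+C_0\max\{\bar N+2,\,5C_0\},\qquad V_0=1+2V .
\]

We assign tolerances backwards along the sequence, starting with $\lambda Jm^{-3}$ at its end.
\begin{itemize}
\item An averaging needs no action and leaves the tolerance unchanged.
\item A starvation with output tolerance $\eps$ is replaced by finitely many partial starvations. By dominated convergence we can take so many that their result is within $\eps/2$ of the starved mixture, in the $L^1$ distance of representations. The last of them receives the output tolerance $\eps/2$.
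\item For a basic move with output tolerance $\eps$, take $\delta$ from Lemma \ref{move}. Its input tolerance is $\delta/(2(\bar N+M+1))$.
\end{itemize}
This yields $j_*$ basic moves and an initial tolerance $\eps_0$.

In Case I put $\Lambda_*=1$. In Case II we have $\Lambda=\Lambda_*$, and each partial starvation is given the duration $\tau=\Lambda_0/\Lambda_*$. We take $\Lambda_*\ge1$ so large that this is at most $1/(8j_*)$ and at most every $\delta$. Each lamination is given a duration $\tau\le\min\{\delta/\Lambda_*,1/(8j_*)\}$ with $\tau^{-1/2}$ a multiple of its period.

Finally put $a_j=C_0(5C_0)^ja$. Choose $a$ so small that $a_{j_*}\le1$ and $7C_0^2\Lambda_*a\le1$.

\textsc{Step 1 (Initial rest).} Let $v=0$ for a small fixed time, at most $\frac14$. By Lemma \ref{rest}, we then have $n\le5C_0^2\le A-1$, $\|w\|_Y\le C$ and $\int_{B(0,2)}n\ge\frac14$. The mean $\tilde w$ of $w$ over $B(0,2)$ therefore has density at least $2n_*$.

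By \eqref{r2} and Lemma \ref{local}(b),
\[
|w-(0,c_\pm)|\le C(\delta_*+e^{-\rho/8})\qquad\text{in }B(\pm4\rho\mathbf i,\rho/2),
\]
with $C$ independent of $\rho$. As in \eqref{dilute}, $\nu_0$ is an average of a part of $\delta_{\tilde w}+(V+1)\mathsf f$. So we can fix $\rho$ large and $\delta_*\le a/2$ small such that $d_Q(w,\nu_0)<\eps_0$ for every cube $Q\supset B(0,5\rho)$.

Choose $R\ge5\rho$ with $E\subset B(0,R/4)$ and $Ae^{-R/2}\le a$. By \eqref{r2}, $n\le a_0$ outside $\bigcup_sB(s,R)$. Fix a cube $Q\supset B(0,R)$ with $A|B(0,R)|\le a|Q|$.

\textsc{Step 2 (The basic moves).} We show by induction that after $j$ basic moves
\begin{equation}\label{ind}
n\le A-1\ \text{ in }D,\qquad n\le a_j\ \text{ outside }\textstyle\bigcup_sB(s,R),\qquad\|w\|_Y\le C,
\end{equation}
and that $d_Q(w,\nu)$ is less than the assigned tolerance, where $\nu$ is the current mixture. Step 1 is the case $j=0$.

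Consider the next basic move, with parameters $\delta,\tau$ and input tolerance $\eps'$. Choose $\TT$ with $\|\TT w-\bar w^\tau(0)\|_{L^1(E)}<\eps'$. Let $E_1\subset E$ be the set where this difference is at most $1$. Define $w^*$ to be $\TT w$ on $E_1$, and the mean of $\TT w$ over $Q\setminus E_1$ on the rest of $Q$. Then $w^*$ is again the image of $w$ under a Markov operator.

The mean of $n$ over $Q$ is at most $2a_j$, and $|Q\setminus E_1|\ge|Q|/2$. Also $|E\setminus E_1|\le\eps'$. Hence
\[
n^*\le\bar N+1\ \text{ on }E_1,\qquad n^*\le4a_j\le1\ \text{ on }Q\setminus E_1,\qquad\|w^*-\bar w^\tau(0)\|_{L^1(E)}\le\tfrac12\delta .
\]
Take $r\le\delta\sqrt\tau$ and $\eta$ small, independently of $w$. Lemma \ref{sort} gives a finite list of fields, for one of which $\hat w=w\circ X^{-1}$ satisfies
\[
\EE_r\hat n\le\bar N+\tfrac32\ \text{ in }Q,\qquad\EE_r\hat n\le\tfrac92a_j\ \text{ in }Q\setminus B(0,\tfrac R2),\qquad\|\EE_r\hat w-\bar w^\tau(0)\|_{L^1(E)}\le\tfrac34\delta .
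\]
At each site select the first such field. This is a Borel rule.

Run these fields in a fixed short time, at most $1/(8j_*)$. Their supports are disjoint, so Lemma \ref{stir} applies uniformly in $\Sigma$. If the time is short enough, the true state afterwards satisfies the three inequalities with right sides $\bar N+2$, $5a_j$ and $\delta$. Moreover $n\le A$ in $D$, and $n\le5a_j$ outside the cubes $s+Q$.

Now rest for the time $\tau$. Lemma \ref{move} gives the output tolerance. By \eqref{r2}, we have $n\le C_0(\bar N+2)\le A-1$ in $D$, and
\[
n\le C_0\max\{5a_j,Ae^{-R/2}\}=a_{j+1}\qquad\text{outside }\textstyle\bigcup_sB(s,R).
\]
Lemmas \ref{stir} and \ref{rest} bound $\|w\|_Y$ throughout. This completes the induction. At the end,
\begin{equation}\label{out}
d_Q(w,Jm^{-3}\ee_{2\lambda})<\lambda Jm^{-3}.
\end{equation}

\textsc{Step 3 (Collecting the product).} The bound $a_{j_*}$ for the background is too large to be iterated, so we improve it. Apply Lemma \ref{local}(a) with $\beta=a_0$ on the whole time interval of Step 2. For a fixed large $R'$ it gives $n\le2C_0^2a$ outside $\bigcup_sB(s,R')$.

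Increase $R'$ so that the half-lines $\{t\hat y_i:t\ge R'\}$ are at mutual distance at least $1$. Choose a cube $Q'\supset Q\cup B(0,R')$ with $A|B(0,R')|\le a|Q'|$. The mean of $n$ over $Q'$ is then at most $3C_0^2a$.

Let $E'$ be the union of the $J$ cubes of side $1/m$ centered at the points $R'\hat y_i$. Each lies compactly inside the ball $B_i=B(R'\hat y_i,1/m)$. Use \eqref{out} with the representation on $E'$, and then average over $E'$ and over $Q'\setminus E'$. We obtain a Markov image $w^*$ of $w$ with
\[
\lambda\le n^*\le3\lambda\ \text{ on }E',\qquad n^*\le6C_0^2a\ \text{ on }Q'\setminus E'.
\]
Fix a small rest time, and then a much smaller grid size. Sort, stir and rest as in Step 2, in a total time at most $\frac14$. By \eqref{r2} and \eqref{r3}, the resulting state satisfies
\begin{equation}\label{coll}
n\le4C_0\lambda\ \text{ in }D,\qquad n\le7C_0^3a\ \text{ outside }\bigcup_{s,i}(s+B_i),\qquad\int_{s+B_i}n\ge\tfrac34\lambda m^{-3}.
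\end{equation}
Again $\|w\|_Y\le C$ throughout.

\textsc{Step 4 (The reservoirs).} So far $v$ has vanished in the reservoirs. During Step 1, \eqref{r2} gives $n\le C_0\beta+Ce^{-L/10}\le a_0$ in the concentric balls of radius $0.9L$. Apply Lemma \ref{local}(a) once, on the combined time interval of Steps 2 and 3. It gives $n\le C_0^2\beta+Ce^{-L/80}$ in the balls of radius $0.8L$. Lemma \ref{local}(b) then shows that, at the end of Step 3,
\begin{equation}\label{res}
n\le C_0^2\beta+Ce^{-L/80},\qquad|c-c_\pm|\le\gamma+C\beta+Ce^{-L/80}\qquad\text{in }B(\pm4L\mathbf i,L/2).
\end{equation}

\textsc{Step 5 (Assembling the new sites).} A ball $B(x_0,r)$ with $r\ge1/m$ can be translated rigidly by a vector $e$, $|e|\le r$, using the field
\[
\bar v=\tfrac12\sigma'(t)\operatorname{curl}\Big[\psi\Big(\frac{x-x(t)}r\Big)\,e\times(x-x(t))\Big],\qquad x(t)=x_0+\sigma(t)e .
\]
Here $\psi\in C_c^\infty(B(0,2))$ equals $1$ on $B(0,1)$, and $\sigma$ increases from $0$ to $1$ with $\sigma'\in C_c^\infty(0,1)$. We call this a hop. It satisfies $|\nabla\bar v|+|\nabla^2\bar v|\le Cm$. A sequence of hops along a segment moves only points within distance $2r$ of the segment.

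Put $y_i=L\hat y_i$, $L'=L^+/m$ and $\rho'=\rho/m$. For all $i$ and both signs, perform the following transports along straight segments, in this order.
\begin{enumerate}
\item Move the ball of radius $\rho'$ from the center $y_i\pm\frac{31}8L\mathbf i$ to the center $y_i\pm4\rho'\mathbf i$.
\item Move the ball of radius $L'$ from the center $y_i\pm4L\mathbf i$ to the center $y_i\pm4L'\mathbf i$.
\item Move $B_i$ radially to the center $y_i$.
\end{enumerate}
The balls in (1) and (2) start in the region of \eqref{res}.

No transport disturbs any of the other balls. Indeed, the tubes in (1) and (2) are disjoint for different $i$, since $|y_i-y_{i'}|\ge50L'$. The tubes in (1) lie in $\{|x_1|\ge2\rho'\}$ and miss the starting balls of (2). Those in (2) lie in $\{|x_1|\ge2L'\}$, and $2L'>5\rho'$. Those in (3) are mutually disjoint and lie in $\{|x_1|\le2/m\}$. All tubes, and the disjoint balls $B(y_i,10L')$, lie in $B(0,10L)$.

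At most $CL$ hops are needed. Give each the duration $e^{-C'L}$. By Lemma \ref{stir}, each hop multiplies the bound for $\|w\|_Y$ by a constant, so $\|w\|_Y\le e^{CL}$ with $C$ independent of $C'$. For large $C'$ the lemma therefore applies to all hops, and their total duration is at most $\frac14$. The solution then differs from the transported state by at most $e^{-L}$ in $L^\infty$.

This proves (a) and (b). For (c), take $\Sigma^+=\{m(s+y_i)\}$. Since $\lambda\ge8C_0^3$ and $L$ is large, \eqref{coll} gives (P1) and \eqref{res} gives (P2).
\end{proof}

\subsection{Recovering the SCNS system}

\begin{proof}[Proof of Theorem \ref{thm}\,{\rm(ii)}]
\textsc{Step 1 (Scales and data).} We may assume $0\in\OO$. Put $L_k=\sqrt{k+k_0}$. Define $\beta_k,\gamma_k$ by the recursion in Proposition \ref{gen}, starting from $\beta_0=\gamma_0=0$. Since $\sum_ke^{-L_k/100}\to0$ as $k_0\to\infty$, we can fix $k_0$ such that $L_0\ge L_*$ and $\beta_k,\gamma_k\le\delta_*$ for all $k$.

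Let $\ell_0>0$ be small, and put
\[
\ell_k=m^{-k}\ell_0,\qquad N_k=\Lambda_*\ell_0^{-2}\lambda^k,\qquad\mathcal E_k=J^k\ell_k .
\]
Below, $C$ is independent of $k$ and $\ell_0$, and $\Gamma_k$ denotes any quantity of the form $Ce^{CL_k}$. Since $J<m$ and $L_k=o(k)$,
\begin{equation}\label{sum}
\sum_k\Gamma_k\mathcal E_k\le C\ell_0,\qquad\sum_k\Gamma_k\mathcal E_k^{1/2}\le C\ell_0^{1/2}.
\end{equation}

Choose $\tilde n_0\in C_c^\infty(B(0,1))$ with $0\le\tilde n_0\le1$ and $\int\tilde n_0=1$. Choose $\tilde c_0\in C_c^\infty(B(0,10L_0)\cap\{x_1>0\})$ with values in $[0,M]$, equal to $M$ on $B(4\rho\mathbf i,\rho)\cup B(4L_0\mathbf i,L_0)$. This state is $(L_0,0,0)$-prepared at $\{0\}$. Put $n_0=N_0\tilde n_0(\cdot/\ell_0)$ and $c_0=\tilde c_0(\cdot/\ell_0)$. Then $\int n_0=\Lambda_*\ell_0$.

Let $\theta_k$ be the duration of the $k$th generation. Put $t_0=0$, $t_{k+1}=t_k+\theta_k\ell_k^2$, $I_k=[t_k,t_{k+1})$ and $T=\lim t_k$. Then $T-t_k\le2\ell_k^2$. The functions
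\[
(N_k^{-1}n,\ c,\ \ell_ku)(\ell_kx,\ t_k+\ell_k^2t)
\]
satisfy \eqref{scaled} on $\OO/\ell_k$, with $\Lambda=N_k\ell_k^2=\Lambda_*(\lambda/m^2)^k$.

\textsc{Step 2 (The velocity).} We set $u=v+z$. On $I_k$, the field $v$ is the rescaled feedback of Proposition \ref{gen}. The process $z$ solves
\begin{equation}\label{zeq}
\dd z+\mathrm Az\,\dd t=\mathcal P\,\dd\mathcal N(v+z),\qquad z(0)=0 .
\end{equation}
Let $\ell(t)=\ell_k$ on $I_k$, and define
\[
\zeta=T\wedge\inf\big\{t<T:\ \|\nabla z(t)\|_{L^2}>1\ \text{ or }\ \ell(t)\|z(t)\|_{L^\infty}>1\big\}.
\]

These objects are constructed one feedback subinterval at a time. If the left endpoint is less than $\zeta$, the state there determines $v$ on the subinterval. Otherwise we put $v=0$. Under $(\mathbf A)$, equation \eqref{zeq} then has a unique adapted c\`adl\`ag solution in $\mathscr D(\mathrm A^\alpha)$; see \cite[Chapter 9]{PZ}. Finally $(n,c)$ is obtained pathwise up to time $\zeta$, because before $\zeta$ the rescaled $z$ is an admissible disturbance. All these processes are adapted.

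On $\{\zeta=T\}$, Proposition \ref{gen} shows inductively that the rescaled state at time $t_k$ is $(L_k,\beta_k,\gamma_k)$-prepared at $J^k$ sites. By (P1), H\"older's inequality and \eqref{Jm},
\[
\int_\OO n(t_k)^p\ge C^{-1}J^kN_k^p\ell_k^3=C^{-1}N_0^p\ell_0^3\,(J\lambda^pm^{-3})^k\longrightarrow\infty .
\]
This is \eqref{blow}.

\textsc{Step 3 (The probability).} On $I_k$ the field $v$ is supported in $J^k$ disjoint balls of radius $10L_k\ell_k$. Proposition \ref{gen}(a) gives the deterministic bounds
\begin{equation}\label{vb}
\|v\|_{L^\infty}\le\Gamma_k\ell_k^{-1},\qquad\|\nabla^jv\|_{L^2}^2\le\Gamma_k\mathcal E_k\ell_k^{-2j}\quad(j\le2),\qquad\|\partial_tv\|_{L^2}^2\le\Gamma_k\mathcal E_k\ell_k^{-4}.
\end{equation}
Let $\sigma\in\{\frac12,\alpha\}$. By interpolation, $\|v\|^2_{\mathscr D(\mathrm A^\sigma)}\le\Gamma_k\mathcal E_k\ell_k^{-4\sigma}$ on $I_k$. Compensate the large jumps in \eqref{zeq}. The maximal inequality for stochastic convolutions with a contraction semigroup \cite[Chapter 9]{PZ}, assumption $(\mathbf A)$ and Gronwall's inequality give
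\[
\mathbb E\sup_{t\le t_{k+1}}\|z\|^2_{\mathscr D(\mathrm A^\sigma)}\le C\,\mathbb E\int_0^{t_{k+1}}\big(1+\|v\|^2_{\mathscr D(\mathrm A^\sigma)}\big)\dd t\le\sum_{j\le k}\Gamma_j\mathcal E_j\ell_j^{2-4\sigma}\le C\ell_0\,\ell_k^{2-4\sigma}.
\]
Since $\mathscr D(\mathrm A^\alpha)\subset L^\infty$ and $\alpha<1$, Chebyshev's inequality yields
\[
\mathbb P(\zeta<T)\le C\ell_0+C\ell_0\sum_k\ell_k^{4-4\alpha}\le C\ell_0 .
\]

\textsc{Step 4 (The force).} Define
\[
F=\big(\partial_tv-\Delta v+(u\cdot\nabla)u-n\nabla\Phi\big)\mathbf 1_{\{t<\zeta\}} .
\]
Then $(n,c,u,\zeta)$ is a local pathwise solution of \eqref{SCNS}. Let $t\in I_k$ with $t<\zeta$. By \eqref{vb}, the definition of $\zeta$, and $\mathcal E_k\ell_k^{-2}\ge1$,
\[
\|u\|_{L^2}\le C,\qquad\|u\|_{L^\infty}\le\Gamma_k\ell_k^{-1},\qquad\|\nabla u\|_{L^2}^2+\|u\|_{L^4}^4\le\Gamma_k\mathcal E_k\ell_k^{-2}.
\]
Together with \eqref{sum} and $T-t\le2\ell_k^2$, this proves \eqref{ubound}.

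We also have $\|n\|_{L^1}\le C$ and $\|n\|_{L^\infty}\le C\ell_k^{-2}$. Hence $\|n\|_{L^2}\le C\ell_k^{-1}$ and $\|n\|^2_{L^{6/5}}\le C\ell_k^{-2/3}$. In each ball, $\partial_tv$ is divergence free and compactly supported, so it has mean zero there. Poincar\'e's inequality gives $\|\partial_tv\|_{H^{-1}}\le CL_k\ell_k\|\partial_tv\|_{L^2}$. Using also $\|(u\cdot\nabla)u\|_{H^{-1}}\le\|u\|_{L^4}^2$ and $|I_k|\le\ell_k^2$, we obtain
\[
\int_{I_k}\|F\|_{L^2}\,\dd t\le\Gamma_k\mathcal E_k^{1/2},\qquad\int_{I_k}\|F\|_{H^{-1}}^2\,\dd t\le\Gamma_k\mathcal E_k .
\]
By \eqref{sum}, all the smallness requirements of the theorem hold once $\ell_0$ is small.

If $\mathcal N=0$, then $z=0$, $\zeta=T$, and $u=v$ is smooth. The data have compact support, so parabolic regularity shows that $n$ and $c$ are smooth on $\overline\OO\times[0,T)$. The proof of Theorem \ref{thm} is complete.
\end{proof}

\end{document}
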